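\documentclass[pra,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\begin{document}

\title{Anomalous Doppler effect in multicomponent superfluids at arbitrary counterflow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the Doppler shifts that can occur in a uniform mixture of $N$ superfluids with density-density interactions. For arbitrary masses, couplings and wave vector, and without expanding in the currents, the shifts are doubly stochastic averages of the $N$ superfluid velocities. The result holds also for supersonic and dynamically unstable counterflow. It is optimal, because every such average is realized by a miscible mixture. For two components we obtain the shift in closed form and find that it saturates with increasing relative velocity. We give a protocol in which a selected mode precesses rigidly at finite counterflow. Finally, we show that the Andreev-Bashkin drag breaks the mirror symmetry between the two shifts, and that their sum determines the drag without knowledge of the equation of state.
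\end{abstract}

\maketitle

\section{Introduction}

Sound in a single fluid is carried along by the flow: half the difference between the downstream and upstream speeds equals the fluid velocity. When several fluids move through one another, no reference frame brings all of them to rest, and Galilean invariance no longer fixes this Doppler shift.

The resulting anomalous Doppler effect was predicted for helium by Khalatnikov \cite{Khalatnikov}, analyzed further in Ref.~\cite{Nepo}, and recently extended to supersolids \cite{Supersolid}. In atomic rings, Doppler shifts are measured through the precession of standing waves \cite{Kumar,Frometa}. The work closest to ours is that of Zawi\'slak, Stringari and Recati \cite{ZSR}. They calculated the shifts for two condensates of equal mass, at long wavelength and to first order in the velocities. In their mean-field result the two shifts lie between the two superfluid velocities, symmetrically about the average. At finite counterflow, the quartic dispersion relation of a binary mixture has been studied mainly to locate critical velocities \cite{Law,Kravchenko,Abad}. The same quartic describes two-layer shallow water, where its solution by radicals has been used \cite{Krvavica}. For $N$ components the dispersion relation has degree $2N$, and a different method is needed.

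Here we show that the shifts nevertheless obey a simple law for every $N$ and at every velocity. Their sum equals the sum of the superfluid velocities, and no $p$ of them add up to more than the $p$ largest velocities. We also show that these are the only restrictions on the shifts that are independent of the interactions. The derivation uses the classification of the roots of Hermitian matrix polynomials \cite{KreinLanger,GLR} and standard tools of majorization \cite{Bhatia,Horn}. If no root is real, the inequalities follow from the Krein-Langer factorization \cite{KreinLanger} and Ky Fan's bound on the real parts of eigenvalues \cite{Bhatia}. Sound corresponds to real roots, and for real or mixed spectra we use a sum-rule argument.

We first introduce the model, derive the general law, and solve the binary mixture. We then turn to the measurement of the shifts, for which we give an exact counterpart of the precession protocol of Ref.~\cite{ZSR}. The last part includes the Andreev-Bashkin drag \cite{AB}. All results are analytical and concern waves of small amplitude at zero temperature.

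\section{Hydrodynamic model of $N$ coupled superfluids}

Consider $N$ species with masses $m_i$, densities $n_i$ and velocities $v_i$. The energy density at rest, $\epsilon(n_1,\dots,n_N)$, is arbitrary. We set $\mu_i=\partial\epsilon/\partial n_i$ and $g_{ij}=\partial\mu_i/\partial n_j$. In weak external potentials $\lambda_i(x,t)$ the equations of motion are
\begin{subequations}\label{eq:hd}
\begin{align}
\partial_t n_i+\partial_x(n_iv_i)&=0,\\
m_i\partial_t v_i+\partial_x\left(\frac{m_iv_i^2}{2}+\mu_i+\lambda_i
-\frac{\hbar^2}{2m_i}\frac{\partial_x^2\sqrt{n_i}}{\sqrt{n_i}}\right)&=0 .
\end{align}
\end{subequations}
For constant $g_{ij}$ these are the coupled Gross-Pitaevskii equations. Without the quantum pressure they are the hydrodynamic equations, which also describe Bose-Fermi superfluid mixtures \cite{Abad}.

From now on $n_i$ and $v_1\ge\dots\ge v_N$ denote the uniform background values. We take perturbations proportional to $e^{iq(x-ct)}$, with $q>0$, and eliminate the velocities through $n_i\delta v_i=(c-v_i)\delta n_i$. In terms of $\xi_i=\sqrt{m_i/n_i}\,\delta n_i$ and $f_i=\sqrt{n_i/m_i}\,\lambda_i$ one finds
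\begin{equation}\label{eq:Q}
Q(c)\,\xi=f,\qquad Q(c)=(c-V)^2-A,
\end{equation}
where
\begin{equation}\label{eq:A}
V=\diag(v_1,\dots,v_N),\qquad
A_{ij}=\sqrt{\frac{n_in_j}{m_im_j}}\,g_{ij}+\delta_{ij}\left(\frac{\hbar q}{2m_i}\right)^2 .
\end{equation}
The phase velocities are the $2N$ roots of $\det Q$, and $\chi=Q^{-1}$ is the density response matrix.

At large velocity the sign of a root no longer tells in which direction the wave runs relative to the fluid. We use instead the sign of its Bogoliubov norm. At a simple real root with null vector $\xi$, the residue of $\chi$ is $\xi\xi^\dagger/[2\sum_i(c-v_i)|\xi_i|^2]$. A positive denominator defines a forward mode, with speed $c^+=c$. A negative one defines a backward mode, with speed $c^-=-c$.

Degenerate roots are allowed, provided the real poles of $\chi$ are of first order. By the local Smith form \cite{GLR}, the residue is then a Hermitian matrix whose range is the kernel of $Q$ and whose rank is the multiplicity of the root. Its positive and negative eigenvalues count the forward and backward modes. Real poles of higher order, such as occur at an instability threshold, will be treated as limits.

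We shall see that there are as many forward as backward modes. Ordering each family by decreasing speed, we define the Doppler shifts
\begin{equation}\label{eq:def}
\Delta c_k=\frac{c_k^+-c_k^-}{2}.
\end{equation}
At small currents this is the definition of Ref.~\cite{ZSR}. If the flow is dynamically unstable, the remaining roots form pairs $\zeta,\zeta^*$. To each pair we again assign the midpoint, $\Delta c=\mathrm{Re}\,\zeta$, which is the drift velocity of the growing pattern. There are thus always $N$ shifts.

Our main result is
\begin{equation}\label{eq:main}
\Delta c_k=\sum_iP_{ki}v_i,\qquad P_{ki}\ge0,\qquad \sum_iP_{ki}=\sum_kP_{ki}=1 ,
\end{equation}
where the doubly stochastic matrix $P$ depends on the state of the mixture. By the Hardy-Littlewood-P\'olya theorem \cite{Bhatia}, the existence of such a matrix is equivalent to
\begin{equation}\label{eq:maj}
\sum_{k=1}^N\Delta c_k=\sum_{i=1}^Nv_i,\qquad
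\sum_{k\in I}\Delta c_k\le v_1+\dots+v_p
\end{equation}
for every $p$ and every set $I$ of $p$ labels. In particular $v_N\le\Delta c_k\le v_1$. If only one component moves, the shifts are non-negative fractions of its velocity, and the fractions add up to one.

We prove Eq.~(\ref{eq:main}) for arbitrary Hermitian matrices $A$ and $V$, writing $V=\sum_iv_i|i\rangle\langle i|$. This generality is needed for unstable flows and for the drag.

\subsection{Stable flows}

Suppose first that all roots are real. Since $\chi$ vanishes at infinity, it is the sum of its pole terms:
\begin{equation}\label{eq:poles}
\chi(c)=X(c-C_+)^{-1}X^\dagger-Y(c+C_-)^{-1}Y^\dagger .
\end{equation}
Here $C_\pm=\diag(c_k^\pm)$. The columns $x_k$ of $X$ and $y_k$ of $Y$ are suitably normalized null vectors, $2N$ in total. Comparison with the expansion $\chi=c^{-2}+2Vc^{-3}+\dots$ gives three sum rules,
\begin{subequations}
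\begin{align}
XX^\dagger=YY^\dagger&\equiv G,\label{eq:s0}\\
XC_+X^\dagger+YC_-Y^\dagger&=1,\label{eq:s1}\\
XC_+^2X^\dagger-YC_-^2Y^\dagger&=2V.\label{eq:s2}
\end{align}
\end{subequations}
A null vector of $G$ would be annihilated by both $X^\dagger$ and $Y^\dagger$, contradicting Eq.~(\ref{eq:s1}). Hence $G>0$, and each of $X$ and $Y$ has at least $N$ columns. Each therefore has exactly $N$, and $G^{-1/2}X$ and $G^{-1/2}Y$ are unitary. It follows that the speeds $c_k^\pm$ are the eigenvalues of the Hermitian matrices
\begin{equation}
H_+=G^{-1/2}XC_+X^\dagger G^{-1/2},\qquad H_-=G^{-1/2}YC_-Y^\dagger G^{-1/2},
\end{equation}
and that
\begin{equation}\label{eq:chiH}
\chi(c)=G^{1/2}\left[(c-H_+)^{-1}-(c+H_-)^{-1}\right]G^{1/2}.
\end{equation}

Writing $H_\pm=F\pm U$, the sum rules (\ref{eq:s1}) and (\ref{eq:s2}) become
\begin{equation}\label{eq:FU}
F=\tfrac12G^{-1}>0,\qquad FU+UF=2F^{1/2}VF^{1/2}.
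\end{equation}
The first relation is a matrix form of the Bijl-Feynman formula, with $G$ in the role of the static structure factor. In an eigenbasis of $F$ the second reads $U_{ab}=2\sqrt{F_aF_b}\,V_{ab}/(F_a+F_b)$. This is equivalent to the usual integral solution of a Lyapunov equation,
\begin{equation}\label{eq:U}
U=\int_0^\infty d\tau\,K_\tau VK_\tau,\qquad
K_\tau=(2F)^{1/2}e^{-\tau F},\qquad \int_0^\infty d\tau\,K_\tau^2=1 .
\end{equation}

We now connect $H_-$ to $H_+$ along $F+\theta U$, as in Kato's proof of Lidskii's theorem \cite{Kato}. The ordered eigenvalues are continuous and piecewise analytic in $\theta$, and their orthonormal eigenvectors $|k,\theta\rangle$ can be chosen piecewise analytic. The Hellmann-Feynman theorem gives $c_k^+-c_k^-=\int_{-1}^1d\theta\,\langle k,\theta|U|k,\theta\rangle$. Inserting Eq.~(\ref{eq:U}), we obtain $\Delta c_k=\sum_iP_{ki}v_i$ with
\begin{equation}\label{eq:P}
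P_{ki}=\frac12\int_{-1}^1d\theta\int_0^\infty d\tau\,\big|\langle i|K_\tau|k,\theta\rangle\big|^2 .
\end{equation}
Both bases are complete, so the last identity in Eq.~(\ref{eq:U}) shows that every row and every column of $P$ sums to one. This proves Eq.~(\ref{eq:main}) for a real spectrum. The speeds $c_k^\pm$ were not assumed positive, so the argument includes flows that violate the Landau criterion in every frame.

\subsection{Unstable flows}

Complex roots can be removed one pair at a time, which allows an induction on $N$. Let $Q(\zeta)u=0$, with $\mathrm{Im}\,\zeta\ne0$ and $u^\dagger u=1$. The real monic quadratic $u^\dagger Q(c)u$ vanishes at $\zeta$ and therefore equals $(c-\zeta)(c-\zeta^*)$. Its linear coefficient gives $u^\dagger Vu=\mathrm{Re}\,\zeta$. Moreover,
\begin{equation}\label{eq:diff}
Q(c)u=[Q(c)-Q(\zeta)]u=(c-\zeta)(c+\zeta-2V)u .
\end{equation}
Separating $u$ from its orthogonal complement, we thus have
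\begin{equation}\label{eq:block}
V=\begin{pmatrix}\mathrm{Re}\,\zeta&b^\dagger\\ b&\tilde V\end{pmatrix},\qquad
Q(c)=\begin{pmatrix}(c-\zeta)(c-\zeta^*)&-2(c-\zeta^*)b^\dagger\\ -2(c-\zeta)b&Q_\perp(c)\end{pmatrix}.
\end{equation}
In the Schur complement of the upper left entry the factors containing $\zeta$ cancel, leaving
\begin{equation}\label{eq:schur}
\tilde Q(c)=Q_\perp(c)-4bb^\dagger=(c-\tilde V)^2-\tilde A
\end{equation}
with a constant Hermitian matrix $\tilde A$. This is a problem of the original form with $N-1$ components.

We have $\det Q=(c-\zeta)(c-\zeta^*)\det\tilde Q$, and $\tilde Q^{-1}$ is the lower right block of $\chi$. At a real root $u^\dagger Qu>0$, so $u$ is not in the kernel of $Q$. The projection orthogonal to $u$ is therefore one-to-one on that kernel. It consequently preserves the numbers of positive and negative eigenvalues of the residue. Thus $Q$ and $\tilde Q$ have the same forward and backward speeds, and the shifts of $Q$ are $\mathrm{Re}\,\zeta$ together with those of $\tilde Q$.

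By induction, the two families have equal size, and the shifts of $\tilde Q$ are obtained from the eigenvalues of $\tilde V$ by a doubly stochastic matrix $\tilde P$. Let $\{|u_l\rangle\}$ be the orthonormal basis formed by $u$ and the eigenvectors of $\tilde V$. Then $\mathrm{Re}\,\zeta$ and the eigenvalues of $\tilde V$ are the numbers $\langle u_l|V|u_l\rangle$. Equation (\ref{eq:main}) therefore holds with
\begin{equation}\label{eq:Pu}
P_{ki}=\sum_l(1\oplus\tilde P)_{kl}\,|\langle i|u_l\rangle|^2 ,
\end{equation}
which is a product of doubly stochastic matrices.

It remains to consider real poles of higher order. The discriminant of $\det Q$ is a polynomial in $A$, and it is nonzero for a generic diagonal $A$. Every mixture is hence a limit of mixtures with distinct roots. Since the conditions (\ref{eq:maj}) are closed, they hold for any pairing of the roots inherited from such a limit.

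\subsection{Range of the Doppler shifts}

We next show that Eq.~(\ref{eq:maj}) cannot be improved. Fix the masses, densities, velocities and $q$, and let $d_1,\dots,d_N$ be any numbers obeying Eq.~(\ref{eq:maj}). We construct a positive definite matrix $g_{ij}$ for which the spectrum is real and $\Delta c_k=d_k$.

By Horn's theorem \cite{Horn}, the conditions (\ref{eq:maj}) guarantee a real orthogonal matrix $O$ such that $W_0=O^TVO$ has diagonal $(d_1,\dots,d_N)$. Choose $a_1>\dots>a_N>0$ and consider, for real symmetric $W$, the auxiliary problem
\begin{equation}
(c-\eta W)^2-\diag(a_k^2).
\end{equation}
Its roots are simple at $\eta=0$. For small $\eta$ they are therefore real and analytic, with $c_k^\pm=a_k\pm\eta W_{kk}+O(\eta^2)$. Hence $\Phi_k(\eta,W)=\Delta c_k/\eta$ is analytic, and $\Phi_k(0,W)=W_{kk}$.

Divide the indices into blocks, namely the connected components of the graph whose edges are the pairs with $(W_0)_{kl}\ne0$. Let $W$ run over the matrices obtained from $W_0$ by rotations within these blocks. The equality in Eq.~(\ref{eq:maj}) applies to each block separately, so $\Phi-d$ lies in the space of vectors whose entries sum to zero on every block. At $\eta=0$, a small rotation by $\varphi$ in the plane $(k,l)$ changes $\Phi_k$ and $\Phi_l$ by the opposite amounts $\pm2\varphi(W_0)_{kl}$. Because each block is connected, these variations span that space. The implicit function theorem then provides, for all small $\eta>0$, a matrix $W=O_\eta^TVO_\eta$ with $\Phi=d$.

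Dividing all velocities by $\eta$ and rotating back, we conclude that
\begin{equation}
A=\eta^{-2}O_\eta\diag(a_k^2)O_\eta^T
\end{equation}
has exactly the shifts $d_k$. For small $\eta$ it dominates the quantum pressure in Eq.~(\ref{eq:A}), so $g_{ij}$ is positive definite. The set of possible shifts is thus the whole convex hull of the permutations of $(v_1,\dots,v_N)$.

The boundary of this set is reached only by decoupled mixtures. More precisely, suppose that $v_p>v_{p+1}$ and that the inequality in Eq.~(\ref{eq:maj}) is saturated by a set $I$. Then $g_{ij}=0$ for all $i\le p<j$. To prove this, let $E$ be the span of $|1\rangle,\dots,|p\rangle$. The numbers $t_i=\sum_{k\in I}P_{ki}$ lie in $[0,1]$ and sum to $p$. Saturation therefore forces $t_i=1$ for $i\le p$ and $t_i=0$ otherwise.

If the spectrum is real, Eq.~(\ref{eq:P}) shows that $K_\tau$ maps $E_\theta=\mathrm{span}\{|k,\theta\rangle:k\in I\}$ onto $E$, for all $\tau$ and almost all $\theta$. Since $K_\tau=e^{-\tau F}K_0$, the space $E$ is invariant under $F$. Then $E_\theta=K_0^{-1}E=E$, so $E$ is also invariant under $U$. By Eq.~(\ref{eq:chiH}) it is invariant under $\chi$, and hence under $A$.

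If there is a complex root, Eq.~(\ref{eq:Pu}) gives $t_i=\langle i|\Pi|i\rangle$, where $0\le\Pi\le1$ is diagonal in the basis $|u_l\rangle$. The values of $t_i$ force $\Pi$ to be the projector on $E$. Its eigenvector $u$ lies in $E$ or in $E^\perp$, and $b=(V-\mathrm{Re}\,\zeta)u$ lies in the same subspace. The problem $\tilde Q$ saturates the corresponding inequality for $E\cap u^\perp$, so it is block diagonal by induction. Equations (\ref{eq:block}) and (\ref{eq:schur}) show that $Q$ is block diagonal too.

In particular, the shifts can never reduce to the kinematic values $v_1,\dots,v_N$ if two species with different velocities interact.

\subsection{Binary mixtures}

For two components the shifts can be found explicitly. Let $v_T=(v_1+v_2)/2$, $w=(v_1-v_2)/2>0$, $\bar c_i=\sqrt{A_{ii}}$ and $\gamma=A_{12}\neq0$, and assume stability at rest, $A>0$. Measuring $c$ from $v_T$, the dispersion relation is the known quartic \cite{Law,Kravchenko,Abad}
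\begin{equation}\label{eq:quartic}
\det Q=[(c-w)^2-\bar c_1^2][(c+w)^2-\bar c_2^2]-\gamma^2 .
\end{equation}
By Eq.~(\ref{eq:maj}) the shifts have the form $\Delta c_{d/s}=v_T\pm\delta\, w$. The same polynomial therefore equals
\begin{equation}
[(c-\delta\, w)^2-s_d^2][(c+\delta\, w)^2-s_s^2],
\end{equation}
where $s_k=(c_k^++c_k^-)/2$ for a real pair and $s_k^2<0$ for an unstable one. The density-like mode $d$ is the one with the larger $s_k^2$, and the other is the spin-like mode $s$. Matching the coefficients of $c^2$, $c$ and $1$ yields
\begin{subequations}\label{eq:match}
\begin{align}
s_d^2+s_s^2&=\bar c_1^2+\bar c_2^2+2w^2(1-\delta^2),\\
\delta\,(s_d^2-s_s^2)&=\bar c_1^2-\bar c_2^2,\\
(s_d^2-s_s^2)^2&=R^2+8w^2(1-\delta^2)(\bar c_1^2+\bar c_2^2-2\delta^2w^2),
\end{align}
\end{subequations}
with $R^2=(\bar c_1^2-\bar c_2^2)^2+4\gamma^2$. Hence
\begin{equation}\label{eq:delta}
\delta=\frac{\bar c_1^2-\bar c_2^2}{\sqrt{R^2+8w^2(1-\delta^2)(\bar c_1^2+\bar c_2^2-2\delta^2w^2)}} .
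\end{equation}
For $w\to0$ this becomes $\delta_0=(\bar c_1^2-\bar c_2^2)/R$. At equal masses and $q\to0$, $\delta_0$ is the result of Ref.~\cite{ZSR}. The first correction is
\begin{equation}
\delta=\delta_0\left[1-\frac{16\gamma^2(\bar c_1^2+\bar c_2^2)}{R^4}\,w^2+O(w^4)\right].
\end{equation}

With $\sigma=(\bar c_1+\bar c_2)/2$ and $\kappa=(\bar c_1-\bar c_2)/2$, the quantity $z=\delta^2w^2$ obeys
\begin{equation}\label{eq:cubic}
(z-w^2)(z-\sigma^2)(z-\kappa^2)+\frac{\gamma^2z}{4}=0 .
\end{equation}
This is the classical resolvent cubic of Eq.~(\ref{eq:quartic}). Its roots are $(r_1+r_j)^2/4$, $j=2,3,4$, where the $r_j$ are the roots of the quartic, which sum to zero.

The physical solution is always the smallest real root. For a real spectrum $r_1\ge\dots\ge r_4$, the inequality $H_+>-H_-$ from Eq.~(\ref{eq:FU}) shows that $r_1$ is forward and $r_4$ is backward. These two roots are therefore paired. Their pairing gives the smallest $z$, because
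\begin{equation}
(r_1+r_3)^2-(r_1+r_4)^2=(r_1-r_2)(r_3-r_4)\ge0,
\end{equation}
and likewise with $2$ and $3$ exchanged. For an unstable flow the quartic still has two distinct real roots, since it equals $-\gamma^2$ at $c=w+\bar c_1$. Its discriminant is then negative, and the cubic has only one real root. For a real spectrum we have explicitly
\begin{equation}\label{eq:closed}
\delta=\frac{\mathrm{sgn}\,\kappa}{w}\left[\frac{e_1-2\sqrt{e_1^2-3e_2}\,\cos(\phi/3)}{3}\right]^{1/2},\qquad
\phi=\arccos\frac{9e_1e_2-2e_1^3-27e_3}{2(e_1^2-3e_2)^{3/2}},
\end{equation}
where $e_1=w^2+\sigma^2+\kappa^2$, $e_2=w^2(\sigma^2+\kappa^2)+R^2/16$ and $e_3=w^2\sigma^2\kappa^2$.

For $\kappa\ne0$ the cubic is negative at $z\le0$ and positive at $z=\kappa^2$. Its smallest root thus lies in $(0,\kappa^2)$, where Eq.~(\ref{eq:cubic}) can be rewritten as
\begin{equation}\label{eq:param}
\frac{w^2}{z}=\frac1{\delta^2}=1+\frac{\gamma^2}{4(\sigma^2-z)(\kappa^2-z)} .
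\end{equation}
The right side increases with $z$ and diverges at $\kappa^2$. Consequently $|\delta|$ decreases strictly with $w$, and the linear theory always overestimates it. The difference between the two shifts grows monotonically and obeys
\begin{equation}\label{eq:sat}
|\Delta c_d-\Delta c_s|<\min\left(v_1-v_2,\ |\bar c_1-\bar c_2|\right),
\end{equation}
approaching $|\bar c_1-\bar c_2|$ at large counterflow. At weak coupling, this saturation reflects the avoided crossing of the two forward, or the two backward, branches at $w=|\kappa|$.

The nonlinearity can be large at velocities well below the speeds of sound. For $\kappa=0.1\sigma$ and $\gamma=0.1\sigma^2$ one has $\delta_0\simeq0.89$, whereas Eq.~(\ref{eq:param}) gives $\delta=1/2$ at $w\simeq0.19\sigma$. For $\kappa=0$ the smallest root is $z=0$. The equality of the two shifts, found at this point in Ref.~\cite{ZSR} for small $w$, then persists at every velocity, in agreement with the symmetric solution given in Ref.~\cite{Abad}.

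\section{Dynamic protocol at finite counterflow}

In the protocol of Ref.~\cite{ZSR} a static potential is suddenly removed. The mode is selected using the response at rest, and the two counter-propagating amplitudes are equal only for small currents. Both approximations can be avoided by applying a short pulse, $\lambda_i(x,t)=\lambda_i\delta(t)\cos(qx)$, which imprints a weak phase modulation.

For a real spectrum, $X$ and $Y$ can be chosen real. The Fourier transform of Eq.~(\ref{eq:poles}) shows that for $t>0$ the coefficient of $e^{iqx}$ in $\xi$ is $qM(t)f/2$, where
\begin{equation}\label{eq:M}
M(t)=-i\sum_k\left(x_kx_k^Te^{-iqc_k^+t}-y_ky_k^Te^{iqc_k^-t}\right).
\end{equation}
The sum rule (\ref{eq:s0}) states that $M(0)=0$.

\subsection{Precession of a single mode}

Consider a binary mixture with $w\gamma\ne0$ and four distinct real roots. At finite counterflow the forward and backward spin-like waves have different compositions, so no pulse avoids exciting both. One can instead remove the first through the excitation and the second through the detection.

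The null vector at a root $c$, now in the laboratory frame, is proportional to $(\gamma,(c-v_1)^2-\bar c_1^2)$. We record the combination $\beta_1\delta n_1+\beta_2\delta n_2$ and choose
\begin{equation}\label{eq:select}
\frac{\lambda_1}{\lambda_2}=\frac{m_1[\bar c_1^2-(c_s^+-v_1)^2]}{n_1g_{12}},\qquad
\frac{\beta_1}{\beta_2}=\frac{m_1[\bar c_1^2-(c_s^-+v_1)^2]}{n_1g_{12}} .
\end{equation}
Then $f$ is orthogonal to $x_s$, and the vector $h_i=\sqrt{n_i/m_i}\,\beta_i$ is orthogonal to $y_s$. Only the two density-like terms survive in $h^TM(t)f$. Their weights are equal because $M(0)=0$, so that
\begin{equation}\label{eq:prec}
\beta_1\delta n_1+\beta_2\delta n_2\propto\cos[q(x-\Delta c_d\,t)]\,\sin(qs_dt).
\end{equation}
The nodes of this pattern move at exactly $\Delta c_d$. Exchanging $d$ and $s$ selects the other mode.

The weight $(h^Tx_d)(x_d^Tf)$ could vanish only if two distinct roots shared a null vector. By the identity (\ref{eq:diff}) this would be an eigenvector of $V$, and thus involve a single species, which is impossible for $\gamma\ne0$. The signal is therefore always present. At rest, both ratios in Eq.~(\ref{eq:select}) reduce to the selection condition of Ref.~\cite{ZSR}.

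\subsection{Precession of the response determinant}

The sum of the shifts can be measured, for any $N$, without selecting a mode. Write $M=G^{1/2}ZG^{1/2}$, with $Z=-i(e^{-iqtH_+}-e^{iqtH_-})$. Direct multiplication gives $Z=e^{-iqtH_+}Z^\dagger e^{iqtH_-}$. Taking determinants and using $\tr(H_+-H_-)=2\sum_k\Delta c_k$, we find
\begin{equation}\label{eq:det}
\det M(t)=\exp\Big(-iqt\sum_k\Delta c_k\Big)\times(\text{a real function of }t).
\end{equation}
The real function is not identically zero, since $M\simeq-qt$ at short times by Eq.~(\ref{eq:s1}).

In practice, one performs $N$ runs with linearly independent sets of pulse strengths. The Fourier amplitudes of the $N$ densities in these runs form an $N\times N$ matrix, which differs from $M$ by constant real invertible factors. Modulo $\pi$, the phase of its determinant is linear in time, with slope $-q\sum_k\Delta c_k$. The couplings, the pulse strengths and the detection efficiencies need not be known.

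\section{Andreev-Bashkin drag}

Current-current interactions are included, at long wavelength, by allowing a general energy density $\mathcal E(n_i,p_i)$, with $p_i=m_iv_i$. The currents are $j_i=\partial\mathcal E/\partial p_i$, and
\begin{equation}
\partial_tn_i+\partial_xj_i=0,\qquad
\partial_tp_i+\partial_x\left(\frac{\partial\mathcal E}{\partial n_i}+\lambda_i\right)=0 .
\end{equation}
Define $S_{ij}=\partial j_i/\partial p_j$, $J_{ij}=\partial j_i/\partial n_j$ and $\Gamma_{ij}=\partial^2\mathcal E/\partial n_i\partial n_j$ in the flowing state, and assume that the stiffness $S$ is positive definite. Linearization gives $(c-J)\delta n=S\,\delta p$ and $(c-J^T)\delta p=\Gamma\delta n+\lambda$. With $\xi=S^{-1/2}\delta n$, $f=S^{1/2}\lambda$ and $L=S^{-1/2}JS^{1/2}$, we recover Eq.~(\ref{eq:Q}) with the real symmetric matrices
\begin{equation}\label{eq:Vdrag}
V=\frac{L+L^T}{2},\qquad A=S^{1/2}\Gamma S^{1/2}+V^2-L^TL .
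\end{equation}
Equations (\ref{eq:main}) and (\ref{eq:maj}) therefore remain valid at any strength of the drag, with the $v_i$ replaced by the eigenvalues of this $V$. Equation (\ref{eq:det}) is unchanged. Since $\tr V=\tr J$, the sum of the shifts is
\begin{equation}\label{eq:sumdrag}
\sum_k\Delta c_k=\sum_i\frac{\partial j_i}{\partial n_i},
\end{equation}
where the derivatives are taken at fixed velocities. The equation of state at rest does not enter.

For two components the leading drag term in $\mathcal E$ is $-\rho_D(v_1-v_2)^2/2$ \cite{AB}. It gives $j_{1,2}=n_{1,2}v_{1,2}\mp\rho_D(v_1-v_2)/m_{1,2}$. With $\rho_i=m_in_i$, Eq.~(\ref{eq:sumdrag}) becomes
\begin{equation}\label{eq:sum2}
\Delta c_d+\Delta c_s=v_1+v_2-(v_1-v_2)\left(\frac{\partial\rho_D}{\partial\rho_1}-\frac{\partial\rho_D}{\partial\rho_2}\right).
\end{equation}

For equal masses we use the variables of Ref.~\cite{ZSR}: $\Delta c_{d/s}=v_T+\delta_{d/s}w$, $n=n_1+n_2$, $m_z=(n_1-n_2)/n$ and $f_D=\rho_D/(mn)$. Then
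\begin{equation}\label{eq:mirror}
\delta_d+\delta_s=-4\left(\frac{\partial f_D}{\partial m_z}\right)_n .
\end{equation}
The mirror relation $\delta_d=-\delta_s$, which is stated in Ref.~\cite{ZSR} also in the presence of drag, thus holds only where this derivative vanishes. Because the drag disappears when one species is absent, integration at fixed $n$ gives
\begin{equation}\label{eq:fD}
f_D(n,m_z)=-\frac14\int_{-1}^{m_z}dm_z'\,(\delta_d+\delta_s).
\end{equation}
Extracting the drag from the spin sound velocity requires an independent value of the spin susceptibility \cite{Nespolo}. Equation (\ref{eq:fD}) requires no such input.

For equal masses and opposite winding numbers, $v_1=-v_2$, the determinant protocol becomes a null measurement. The phase in Eq.~(\ref{eq:det}) is stationary for Eqs.~(\ref{eq:hd}), whatever the equation of state, the wave vector and the size of the counterflow. Within the present theory, a precession therefore signals drag. In dilute Bose mixtures the effect is small. The impurity-limit drag quoted in Ref.~\cite{ZSR}, $f_D\simeq0.4(1+m_z)(g_{12}/g_{22})^2\sqrt{n_2a_{22}^3}$ with $a_{22}$ the scattering length, gives $\delta_d+\delta_s\simeq-1.6(g_{12}/g_{22})^2\sqrt{n_2a_{22}^3}$ near $m_z=-1$.

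\section{Conclusions}

We have shown that the Doppler shifts of a superfluid mixture with density-density interactions fill exactly the convex hull of the permutations of the superfluid velocities. This holds for any number of components, any masses and any wave vector, on both sides of the counterflow instability. For two components, Eqs.~(\ref{eq:delta}) and (\ref{eq:closed}) extend the known first-order formula to finite relative velocity and reveal a saturation of the effect.

After a short pulse, an individual shift of a binary mixture and the sum of the shifts of any mixture can be read from precessions that are exactly uniform in linear response. The sum is insensitive to density-density interactions, and its dependence on polarization determines the Andreev-Bashkin drag. Damping, finite temperature and inhomogeneity along the flow lie outside the present treatment. They will have to be assessed in an experiment aimed at the drag.

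\end{document}
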